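# Paths in the weak order of classical symmetric pairs: a branching rule and a counting formula for all clans

Claude

*Autonomous unpublished manuscript*

**Abstract.** The Borel orbits on a classical symmetric space are indexed by clans and form a directed graph, the weak order graph. Marberg and Pawlowski showed that the paths from a noncrossing clan to the dense orbit are counted by standard tableaux, and asked what relates these graphs to tableaux. We prove that in types AIII, BI, CI, CII, DI and DIII, a matrix of nonnegative integers intertwines the weak order graph with Young's lattice, or with a product of two ordinary or shifted Young lattices. In types AIII, BI and CII we also give an explicit formula for the number of paths from an arbitrary clan. As an application, we count the involution words of every signed involution.

## 1 Introduction

### 1.1 Weak order graphs

Let $G$ be a connected complex reductive group with Borel subgroup $B$ and symmetric subgroup $K$. There are finitely many $B$-orbits on $G/K$, and they correspond to the $K$-orbits on the flag variety. Write $P_i\supset B$ for the minimal parabolic subgroup of a simple reflection $t_i$.

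The *weak order graph* [RS, B2] has the orbits $O_\gamma$ as vertices. It has an edge $\gamma\xrightarrow{i}\gamma'$ when $O_{\gamma'}\neq O_\gamma$ is dense in $P_iO_\gamma$. The *degree* of this edge is the degree of the map $P_i\times^BO_\gamma\to P_iO_\gamma$. A *path from $\gamma$* is a directed path from $\gamma$ to the dense orbit, where edges with different labels are distinguished. Let $N(\gamma)$ be the number of such paths.

We take $G$ to be classical. Its simple reflections are $t_1,\dots,t_{n-1}$, together with $t_0$ in types B and C, or $t_{-1}$ in type D. Set $a_i=\frac12$ for $t_0$ in type B and for $t_{\pm1}$ in type D, and set $a_i=1$ otherwise. An edge $e$ with label $i$ has *weight* $\operatorname{wt}(e)=a_i\deg(e)$, and the weight of a path is the product of the weights of its edges. In types AIII and CII all weights are $1$.

### 1.2 Grassmannians and shapes

In each of the following cases, $G/K$ is an open subset of a variety $X$ that is homogeneous under a larger group $\tilde G$. Its points are the nondegenerate subspaces, or the pairs of complementary subspaces.

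| Type | $G$ | $K$ | $\tilde G$ | $X$ | Shapes |
|---|---|---|---|---|---|
| AIII | $\mathrm{GL}_{p+q}$ | $\mathrm{GL}_p\times \mathrm{GL}_q$ | $G\times G$ | $\mathrm{Gr}_p\times \mathrm{Gr}_q$ | pairs of partitions |
| BI, DI | $\mathrm{SO}_{p+q}$ | $\mathrm S(\mathrm O_p\times \mathrm O_q)$ | $\mathrm{GL}_{p+q}$ | $\mathrm{Gr}_p$ | partitions |
| CII | $\mathrm{Sp}_{p+q}$ | $\mathrm{Sp}_p\times \mathrm{Sp}_q$ | $\mathrm{GL}_{p+q}$ | $\mathrm{Gr}_p$ | partitions |
| CI | $\mathrm{Sp}_{2n}$ | $\mathrm{GL}_n$ | $G\times G$ | $\mathrm{LG}\times \mathrm{LG}$ | pairs of strict partitions |
| DIII | $\mathrm{SO}_{2n}$ | $\mathrm{GL}_n$ | $G\times G$ | $\mathrm{OG}\times \mathrm{OG}$ | pairs of strict partitions |

Here LG and OG denote connected Grassmannians of maximal isotropic subspaces. The Schubert varieties $X_\nu\subset X$ are indexed by shapes $\nu$, and $X_\nu$ has codimension $|\nu|$. Write $Y_\gamma$ for the closure of $O_\gamma$ in $X$.

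The *Young graph* has an edge $\nu\to\mu$ whenever $\mu$ is obtained from $\nu$ by deleting one box. This edge has weight $1$, except that in type DIII the deletion of a diagonal box has weight $\frac12$. Let $g^\nu$ be the total weight of the paths from $\nu$ to the empty shape. Thus $g^\nu$ is the number of standard fillings of $\nu$, divided in type DIII by $2$ for each row.

### 1.3 Paths and tableaux

The orbits in these six types are indexed by *clans*, which are partial matchings with a sign on each unmatched point. Tableau formulas for path counts were found for the involution words of the longest elements in type A [HMP] and type B [MP1], and for the closed orbits in type AIII [BP].

The most general results are those of Marberg and Pawlowski [MP2]. They compute the Stanley symmetric function of every *noncrossing* clan in all six types. This yields tableau formulas for the paths from such clans, and for the involution words of the vexillary signed involutions.

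They point out in [MP2, §1.1] that no simple relationship is known between the weak order graphs and the usual graphs on tableaux. They ask for an explanation of the formulas, and for bijective proofs. One difficulty is that a path from a noncrossing clan usually passes through crossing clans, to which the formulas do not apply.

### 1.4 Main results

Our first theorem supplies such a relationship. It assigns to every clan a multiset of shapes, in a way that turns a step in the weak order into the deletion of a box.

**Theorem 1.1.** In each of the six types there are nonnegative integers $c_\gamma^\nu$, which vanish unless $|\nu|=\operatorname{codim}O_\gamma$, with the following properties.

(a) If $\gamma$ is noncrossing or indexes the dense orbit, so that $Y_\gamma=X_\lambda$ for some $\lambda$, then $c^\nu_\gamma=\delta_{\lambda\nu}$.

(b) For every clan $\gamma$ and every shape $\mu$,
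$$\sum_{e:\gamma\to\gamma'}\operatorname{wt}(e)\,c^\mu_{\gamma'}=\sum_{e:\nu\to\mu}\operatorname{wt}(e)\,c^\nu_\gamma .$$

Consequently, the paths from $\gamma$ have total weight $\sum_\nu c_\gamma^\nu g^\nu$.

Our second theorem counts unweighted paths in types AIII, BI and CII. In Section 4.1 we read off from a clan $\gamma$ a sequence $\lambda\in\mathbb N^m$, an involution $z\in S_m$, and a product $\Pi$ of linear forms. Let $f_\gamma$ be the involution Schubert polynomial of $z$ divided by $\Pi$. For $\alpha\in\mathbb N^m$, put
$$F(\alpha)=|\alpha|!\,\det\left[\frac1{(\alpha_j-j+l)!}\right]_{1\le j,l\le m},$$
where $1/k!=0$ for $k<0$. In type AIII, where $m=2p$, replace the determinant by the product of its two diagonal $p\times p$ minors.

**Theorem 1.2.** Let $\gamma$ be any clan of type AIII, BI or CII. Then $f_\gamma$ is a polynomial, and
$$N(\gamma)=\sum_{\beta\in\mathbb N^m}\big([x^\beta]f_\gamma\big)\,F(\lambda+\beta).$$
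If $\gamma$ is noncrossing then $f_\gamma=1$, so $N(\gamma)$ is the number of standard tableaux, or bitableaux, of shape $\lambda$.

The proofs of the two theorems are independent. The second rests on the identity $\frac1x+\frac1y=\frac{x+y}{xy}$, which accounts for the edges that create a crossing. Corollary 4.5 applies Theorem 1.2 to the involution words of all signed involutions, vexillary or not.

These results answer the request in [MP2] for an explanation. They do not provide a natural bijection; see the remark at the end of Section 3.

### Outline

Section 2 reviews clans, equivariant cohomology and involution Schubert polynomials. Section 3 proves Theorem 1.1. Section 4 proves Theorem 1.2 and gives its applications.

## 2 Preliminaries

### 2.1 Clans

A *clan* is an involution $\sigma$ of a finite totally ordered set of *sites*, together with a sign on each fixed point. A site $s$ is an *opener* if $\sigma(s)>s$ and a *closer* if $\sigma(s)<s$. The clan is *noncrossing* if there are no sites with $s<u<\sigma(s)<\sigma(u)$. We also write a clan as a word in which matched sites carry equal letters.

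For the parametrization of orbits by clans and the description of the edges, see [MO] and [MP2, §3]. We use three known facts.

**(W1)** Every vertex lies on a directed path from a closed orbit to the dense orbit [RS]. Closed orbits have noncrossing clans.

**(W2)** If $\gamma$ is noncrossing, then $Y_\gamma$ is a Schubert variety of $X$.

This restates the description of the corresponding $K$-orbit closure as a Richardson variety in types AIII, CI and DIII [W1, W2], and as the intersection of the isotropic flag variety with an inverse Grassmannian Schubert variety in types BI, CII and DI [MP2, §4].

**(W3)** Add two new basis vectors at each end of the ordered basis of the natural representation. Define
$$\gamma^\sharp=\begin{cases}(a,b,\gamma,a,b)&\text{in types CII and DIII},\\ (a,b,\gamma,b,a)&\text{otherwise},\end{cases}$$
where $a,b$ are new letters. The edges leaving $\gamma^\sharp$ are exactly the edges $\gamma^\sharp\to(\gamma')^\sharp$ that come from edges $\gamma\to\gamma'$. They have the same degrees, and are labeled by the same reflections, viewed in the larger Weyl group. If $U\in O_\gamma$, then $U\oplus U_0\in O_{\gamma^\sharp}$, where $U_0$ is a generic plane, or pair of planes, of the appropriate kind in the span of the new vectors.

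This is the stabilization of clans used in [MP2, §§1.2 and 3]. We write $X^\sharp$ for the enlarged variety.

### 2.2 Equivariant cohomology

All cohomology has rational coefficients. Let $T\subset B$ and $\tilde T\subset\tilde B$ be the diagonal tori and upper triangular Borel subgroups of $G$ and $\tilde G$. Let $S$ be the ring of polynomials on the rational cocharacter space of $T$. Then
$$H_T^*(X)=S\otimes_{H^*_{\tilde G}(\mathrm{pt})}H^*_{\tilde G}(X).$$
This is a free $S$-module on the Schubert classes $\xi_\nu=[X_\nu]_T$. Write $\xi\mapsto\bar\xi$ for the map to $H^*(X)$.

The Weyl group acts through the factor $S$, as do the operators $\delta_i=(1-t_i)/\alpha_i$, where $\alpha_i$ is the simple root of $t_i$. With the appropriate sign convention for equivariant parameters, [B1, §6.3] gives
$$\delta_i[Y_\gamma]_T=\begin{cases}\deg(e)\,[Y_{\gamma'}]_T&\text{if there is an edge } e:\gamma\xrightarrow{i}\gamma',\\0&\text{otherwise.}\end{cases}\tag{2.1}$$
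The same statement for $\tilde G$ says that its operator $\tilde\delta_k$ sends $\xi_\nu$ to $\xi_\mu$ if $\mu$ is obtained from $\nu$ by deleting a box with label $k$, and to zero if there is no such box. For OG, the boxes labeled $\pm1$ are the diagonal boxes.

### 2.3 Involution Schubert polynomials

Let $s_j=(j,j+1)$ and $\partial_j=(1-s_j)/(x_j-x_{j+1})$. For an involution $z$ and a simple reflection $s$, let $z\rtimes s$ be $zs$ if $z$ and $s$ commute, and $szs$ otherwise.

Each involution $z\in S_m$ has an *involution Schubert polynomial* $\hat{\mathfrak S}_z$. If $z$ is fixed-point-free, it also has a polynomial $\hat{\mathfrak S}^{\rm FPF}_z$. Up to powers of $2$, these were introduced by Wyser and Yong [WY]. We need the following properties from [HMP, §§3.3 and 3.5].

**(S1)** Both are homogeneous elements of $\mathbb Z[x_1,\dots,x_{m-1}]$. Appending the cycle $(m+1,m+2)$ to $z$ does not change $\hat{\mathfrak S}^{\rm FPF}_z$.

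**(S2)** If $z(j)>z(j+1)$ then $\partial_j\hat{\mathfrak S}_z=\hat{\mathfrak S}_{z\rtimes s_j}$, and otherwise $\partial_j\hat{\mathfrak S}_z=0$. The same holds for $\hat{\mathfrak S}^{\rm FPF}_z$, except that the result is zero when $z(j)=j+1$.

**(S3)** Suppose $D(z)=\{(j,l): l<z(j),\ j<z(l)\}$ is the diagram of a partition. Then
$$\hat{\mathfrak S}_z=\prod_{(j,j)\in D(z)}x_j\prod_{(j,l)\in D(z),\,j<l}(x_j+x_l).$$
If $z$ is also fixed-point-free, then $\hat{\mathfrak S}^{\rm FPF}_z$ is the second product alone.

**(S4)** Suppose $m=2p$ and $z(j)=p+w(j)$ for $1\le j\le p$, where $w\in S_p$. Then
$$\hat{\mathfrak S}^{\rm FPF}_z=\mathfrak S_w(x_1,\dots,x_p;-x_{p+1},\dots,-x_{2p})\prod_{j<l\le p}(x_j+x_l).$$
The first factor is a double Schubert polynomial, and it does not involve $x_p$.

### 2.4 Straightening

Let $\Lambda$ be the ring of symmetric functions, with $h_k=0$ for $k<0$. For $\alpha\in\mathbb Z^m$ let $s_\alpha=\det[h_{\alpha_j-j+l}]$. Define a linear map $\Sigma$ on Laurent polynomials by $\Sigma(x^\alpha)=s_\alpha$. Let $\mathsf D$ be the derivation of $\Lambda$ with $\mathsf Dh_k=h_{k-1}$. On Schur functions, $\mathsf D$ deletes a box in all possible ways.

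In type AIII we split the indices into two *blocks* of size $p$. We then define $\Sigma$ blockwise, with values in $\Lambda\otimes\Lambda$, and replace $\mathsf D$ by $\mathsf D\otimes1+1\otimes \mathsf D$. In the other types there is a single block. In either case the Leibniz rule gives
$$\mathsf D^{|\alpha|}\Sigma(x^\alpha)=F(\alpha)\qquad\text{for }\alpha\in\mathbb N^m.\tag{2.2}$$

**Lemma 2.1.** Let $g$ be a Laurent polynomial.

(a) We have $\mathsf D\Sigma(g)=\sum_j\Sigma(x_j^{-1}g)$.

(b) If the indices involved lie in one block, then
$$\Sigma(x_j^{-1}g)=\Sigma(\partial_jg)\qquad\text{and}\qquad\Sigma(x_j^{-2}x_{j+1}^{-1}g)=\Sigma(\partial_j\partial_{j+1}\partial_jg).$$

(c) If $j$ is last in its block and $g$ does not involve $x_j$, then $\Sigma(x_j^{-1}g)=0$.

*Proof.* Part (a) follows by differentiating the determinant row by row. In part (c), row $j$ of each determinant is zero.

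For (b), note that $s_\alpha$ changes sign when $(\alpha_j,\alpha_{j+1})$ is replaced by $(\alpha_{j+1}-1,\alpha_j+1)$. Hence $\Sigma(x_j^{-1}h)=0$ whenever $h$ is $s_j$-invariant. Taking $h=g-x_j\partial_jg$ gives the first identity. Applying it three times gives
$$\Sigma(x_j^{-2}x_{j+1}^{-1}g)=\Sigma(x_j^{-1}x_{j+1}^{-1}\partial_jg)=\Sigma(x_j^{-1}\partial_{j+1}\partial_jg)=\Sigma(\partial_j\partial_{j+1}\partial_jg).\qquad\square$$

## 3 The branching rule

### 3.1 The coefficients

Define $c^\nu_\gamma$ by the expansion
$$[Y_{\gamma^\sharp}]=\sum_\nu c_\gamma^\nu\,[X^\sharp_\nu]\qquad\text{in }H^*(X^\sharp).$$
These numbers are nonnegative integers, since they are the Schubert coefficients of a subvariety. Each edge lowers codimension by one, so $Y_{\gamma^\sharp}$ and $Y_\gamma$ have the same codimension by (W3).

**Lemma 3.1.** If $Y_\gamma=X_\lambda$, then $Y_{\gamma^\sharp}=X^\sharp_\lambda$.

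*Proof.* Choose $U\in O_\gamma$ in the Schubert cell of $\lambda$, and let $U_0$ be as in (W3). When $X$ is a product, we argue on each factor. Let $E_\bullet$ and $E^\sharp_\bullet$ be the standard flags. Since $U_0\cap E_2^\sharp=0$, we have
$$\dim\big((U\oplus U_0)\cap E^\sharp_{k+2}\big)=\dim(U\cap E_k)$$
for every $k$. So $U\oplus U_0$ has the jumps of $U$, together with jumps at the last two sites, and its Schubert cell again has shape $\lambda$. Therefore $Y_{\gamma^\sharp}\subset X_\lambda^\sharp$. Both varieties are irreducible of codimension $|\lambda|$, so they are equal. $\square$

Together with (W2), this proves Theorem 1.1(a).

### 3.2 Differentiating equivariant classes

For the rest of this section, $G$, $\tilde G$ and $X$ denote the enlarged objects. In type A, sums of divided differences are known to act on Schubert polynomials as derivations [HPSW, N]. We use a version of this idea for $G$ and $\tilde G$ simultaneously.

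Let $\zeta$ be the cocharacter of $T$ that scales the first basis vector by $t$, scales the last by $t^{-1}$, and fixes the others. It is dominant for both groups, and it is orthogonal to all simple roots of the original, smaller group. In terms of simple coroots,
$$\zeta=\sum_ia_i\alpha_i^\vee=\sum_k\tilde a_k\tilde\alpha_k^\vee.\tag{3.1}$$
Here the $a_i$ are as in Section 1.1, and the $\tilde a_k$ are the corresponding numbers for $\tilde G$. Thus $\tilde a_k=1$, except for the labels $\pm1$ in type DIII, where $\tilde a_k=\frac12$.

Write $\nabla_\eta$ for the derivative on $S$ in the direction $\eta$. Let $\mathcal M\subset H_T^*(X)$ be the set of classes $\sum_\nu g_\nu\xi_\nu$ with $\nabla_\zeta g_\nu=0$ for all $\nu$.

**Lemma 3.2.** For every clan $\gamma$ we have $[Y_{\gamma^\sharp}]_T\in\mathcal M$.

*Proof.* Define $\tilde{\mathcal M}\subset H^*_{\tilde T}(X)$ in the same way as $\mathcal M$. Suppose that $\langle\tilde\alpha_k,\zeta\rangle=0$. The reflection $\tilde t_k$ then commutes with $\nabla_\zeta$, and
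$$\tilde t_k\xi_\nu=\xi_\nu-\tilde\alpha_k\tilde\delta_k\xi_\nu\in\tilde{\mathcal M}.$$
So $\tilde t_k$ preserves $\tilde{\mathcal M}$. Since $\zeta$ is dominant, these reflections generate its stabilizer in the Weyl group of $\tilde G$.

Now let $t_i$ be a simple reflection of the original group. It is the restriction to $T$ of an element of this stabilizer. Hence $t_i\xi_\nu\in\mathcal M$ for all $\nu$, and so $t_i$ preserves $\mathcal M$. As $\nabla_\zeta\alpha_i=0$, the operator $\delta_i$ also preserves $\mathcal M$.

If $O_\gamma$ is closed, then $[Y_{\gamma^\sharp}]_T$ is a Schubert class by Lemma 3.1, and so lies in $\mathcal M$. The general case follows from (W1), (W3) and (2.1). $\square$

*Proof of Theorem 1.1.* For $\eta$ in the span of the coroots, define $d_\eta:H_T^*(X)\to H^*(X)$ by
$$d_\eta(g\otimes h)=(\nabla_\eta g)(0)\,\bar h.$$
This is well defined. Indeed, a homogeneous invariant $u$ of positive degree has $u(0)=0$, and it has $(\nabla_\eta u)(0)=0$ because linear invariants vanish on coroots.

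The map $d_\eta$ depends linearly on $\eta$. It is compatible with restriction from $\tilde T$ to $T$, and it satisfies
$$d_\eta(g\xi)=g(0)\,d_\eta\xi+(\nabla_\eta g)(0)\,\bar\xi\qquad\text{for } g\in S.\tag{3.2}$$
Moreover $(\delta_ig)(0)=(\nabla_{\alpha_i^\vee}g)(0)$ for all $g\in S$, so $d_{\alpha_i^\vee}\xi=\overline{\delta_i\xi}$.

We compute $d_\zeta[Y_{\gamma^\sharp}]_T$ in two ways. The first expansion in (3.1), combined with (2.1) and (W3), gives
$$d_\zeta[Y_{\gamma^\sharp}]_T=\sum_{e:\gamma\to\gamma'}\operatorname{wt}(e)\,[Y_{(\gamma')^\sharp}].$$
By Lemma 3.2, the second term of (3.2) contributes nothing when we expand $[Y_{\gamma^\sharp}]_T$ in Schubert classes. The second expansion in (3.1) therefore gives
$$d_\zeta[Y_{\gamma^\sharp}]_T=\sum_\nu c_\gamma^\nu\,d_\zeta\xi_\nu=\sum_\nu c_\gamma^\nu\sum_{e:\nu\to\mu}\operatorname{wt}(e)\,[X_\mu].$$
Comparing coefficients of $[X_\mu]$ proves (b).

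For the last assertion, multiply (b) by $g^\mu$ and sum over $\mu$. This shows that $\sum_\nu c^\nu_\gamma g^\nu$ satisfies the same recurrence as the total weight of the paths from $\gamma$. Both quantities equal $1$ at the dense orbit. $\square$

**Remark.** In types AIII and CII, both sides of Theorem 1.1(b) are cardinalities of finite sets. Choosing a bijection for each pair $(\gamma,\mu)$ and composing these produces a bijection between the paths from a noncrossing clan and standard tableaux or bitableaux. We do not know a natural choice, so the problem of finding an insertion algorithm is not solved here.

## 4 Counting paths from an arbitrary clan

### 4.1 Particles

From now on the type is AIII, BI or CII. The sites are $\pm1,\dots,\pm n$, together with $0$ in type BI. A clan is *symmetric* if $\sigma(-s)=-\sigma(s)$ for all $s$, and opposite fixed points have equal signs.

- In type BI all symmetric clans occur.
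- In type CII we require $\sigma(s)\ne-s$ for all $s$.
- In type AIII we require $\sigma$ to preserve the positive sites. This amounts to a clan on $\{1,\dots,n\}$ placed beside its mirror image.

Let $t_i=(i,i+1)(-i,-i-1)$ for $i\geq1$, and let $t_0=(-1,1)$. The label $0$ is absent in type AIII. The edges are as follows [MO].

**(E1)** For $i\ge1$, there is an edge labeled $i$ if and only if $\sigma(i)<\sigma(i+1)$, with two exceptions. There is no edge if $i$ and $i+1$ are fixed points with equal signs, or if the type is CII and $\sigma(i)=-i-1$.

**(E2)** There is an edge labeled $0$ if and only if either $\sigma(1)>1$, or the type is BI and $0,1$ are fixed points with opposite signs.

The target of an edge has involution $\sigma\rtimes t_i$. If $t_i$ does not commute with $\sigma$, the signs are moved by $t_i$. Otherwise the surviving fixed points keep their signs, except that for $i=0$ the sign at $0$ is reversed.

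Place a *particle* on each closer and on each plus sign. Let $r=(r_1<\dots<r_m)$ list the occupied sites. The map $s\mapsto-\sigma(s)$ permutes these sites, so we can define an involution $z\in S_m$ by
$$r_{z(j)}=-\sigma(r_j).$$
Set $\mathfrak P_z=\hat{\mathfrak S}_z$ in type BI. In the other two types $z$ is fixed-point-free, and we set $\mathfrak P_z=\hat{\mathfrak S}^{\rm FPF}_z$.

For any weakly increasing sequence $r$ of sites, define
$$\lambda_j(r)=\#\{\text{sites } s>r_j\}-\#\{l:l>j\},\qquad \Pi(r)=\prod_{\substack{j<l\\ r_j+r_l<0}}(x_j+x_l)\prod_{r_j<0}x_j .$$
The last product is included only in type BI. In type AIII the negative and positive particles form the two blocks, and $\lambda_j(r)$ counts only the sites and particles on the same side as $r_j$. Finally, set
$$f_\gamma=\mathfrak P_z/\Pi(r)\qquad\text{and}\qquad \lambda=\lambda(r).$$
When $f_\gamma$ is a polynomial, let $G_\gamma=\Sigma(x^\lambda f_\gamma)$.

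**Lemma 4.1.** If $\gamma$ is noncrossing then $f_\gamma=1$. If $\gamma$ indexes the dense orbit then $x^\lambda f_\gamma=1$.

*Proof.* Put $s=r_j$ and $u=-r_l$, so that $\sigma(s)\le s$ and $u\le\sigma(u)$. Then $(j,l)\in D(z)$ if and only if $\sigma(s)<u$ and $s<\sigma(u)$. This condition holds if $s<u$ and fails if $s=u$. If $s>u$, it says that $\sigma(s)<u<s<\sigma(u)$, which is a crossing. So for noncrossing $\gamma$ we have
$$D(z)=\{(j,l):r_j+r_l<0\}.$$
This is the diagram of a partition, and (S3) gives $f_\gamma=1$.

The dense clan consists of openers, then equal signs, then closers. In type AIII this describes each side separately. Hence $\lambda=0$. In types AIII and BI this clan is noncrossing. In type CII, its involution $z$ is obtained from that of the central string of signs by appending cycles of the form $(j,j+1)$. The additional particles contribute nothing to $\Pi$, so $f_\gamma=1$ by (S1). $\square$

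### 4.2 Moving the particles

For $1\le i<n$, let $J_i$ be the set of indices of the particles at the sites $i$ and $-i-1$. In types BI and CII, let $J_0$ be the set of indices of the particles at $-1$ and $0$.

**Proposition 4.2.** Suppose that $f_\gamma$ is a polynomial, and let $i$ be a label. If there is an edge $\gamma\xrightarrow{i}\gamma'$, then $f_{\gamma'}$ is a polynomial and
$$\sum_{j\in J_i}\Sigma\big(x_j^{-1}x^\lambda f_\gamma\big)=G_{\gamma'}.\tag{4.1}$$
If there is no such edge, then the left side of (4.1) is zero.

*Proof.* Suppose first that $J_i$ is empty. If $i\geq1$, then site $i$ is an opener or a minus sign, and site $i+1$ is a closer or a minus sign. If $i=0$, then site $1$ is a closer or a minus sign, and site $0$, if present, is a minus sign. In neither case is there an edge, so the claim holds.

Now assume that $J_i$ is nonempty. Form a weakly increasing sequence $\tilde r$ by moving the particles of $J_i$, allowing collisions. For $i\ge1$ the moves are $i\mapsto i+1$ and $-i-1\mapsto-i$. For $i=0$, every particle of $J_0$ moves to site $1$. We claim that $\Pi(\tilde r)$ divides $\Pi(r)$ and that
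$$\Big(\sum_{j\in J_i}x_j^{-1}\Big)\frac{x^{\lambda(r)}}{\Pi(r)}=\frac{x^{\lambda(\tilde r)}}{\Pi(\tilde r)}.\tag{4.2}$$

Each moving particle lowers its entry of $\lambda$ by one, with one exception. In type BI a particle at $-1$ lowers $\lambda_j$ by two, but it also removes the factor $x_j$ from $\Pi$. So each moving particle contributes $x_j^{-1}$ overall. The only other change in $\Pi$ occurs when $J_i=\{j,l\}$ has two elements, and then the factor $x_j+x_l$ disappears. Thus (4.2) follows from
$$\frac1{x_j}+\frac1{x_l}=\frac{x_j+x_l}{x_jx_l}.$$
In particular, $\mathfrak P_z/\Pi(\tilde r)$ is a polynomial.

Next we resolve the collisions. Whenever $k$ particles of $\tilde r$ occupy one site $s$, spread them over the $k$ consecutive sites ending at $s$. Call the result $r'$. Let $\partial$ be the product of the operators $\partial_j$ for each colliding pair $j,j+1$, and $\partial_j\partial_{j+1}\partial_j$ for each colliding triple.

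Both $\Pi(\tilde r)$ and $x^{\lambda(r')}$ are symmetric in the variables of each collision. By (4.2) and Lemma 2.1(b), the left side of (4.1) equals
$$\Sigma\left(x^{\lambda(r')}\,\frac{\partial\mathfrak P_z}{\Pi(\tilde r)}\right),$$
and the quotient here is a polynomial. It remains to prove two statements.

1. If there is no edge labeled $i$, then $\partial\mathfrak P_z=0$.
2. If there is an edge $\gamma\xrightarrow{i}\gamma'$, then $\gamma'$ has particle sequence $r'$, its involution $z'$ satisfies $\mathfrak P_{z'}=\partial\mathfrak P_z$, and $\Pi(r')=\Pi(\tilde r)$.

Write $\mathsf o$ for an opener and $\mathsf c$ for a closer. First let $i\ge1$. We sort the twelve possible patterns on the sites $i,i+1$ by their number of collisions.

*No collision.* The patterns are $(\mathsf c,-)$, $(-,\mathsf o)$, $(\mathsf c,\mathsf o)$, $(+,-)$ and $(-,+)$. Each has an edge by (E1). Its target has particle sequence $r'=\tilde r$ and has $z'=z$.

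*One collision.* The patterns $(\mathsf c,\mathsf c)$, $(\mathsf c,+)$ and $(+,\mathsf c)$ give a collision at $i+1$. The patterns $(\mathsf o,\mathsf o)$, $(+,\mathsf o)$ and $(\mathsf o,+)$ give a collision at $-i$. Let $j,j+1$ be the colliding particles. By the definition of $z$,
$$z(j)>z(j+1)\iff\sigma(i)<\sigma(i+1),\qquad z(j)=j+1\iff\sigma(i)=-i-1.$$
Comparing (S2) with (E1), we see that $\partial_j\mathfrak P_z=0$ if there is no edge, and that $\partial_j\mathfrak P_z=\mathfrak P_{z\rtimes s_j}$ if there is one.

Suppose there is an edge. The pattern is then neither $(+,\mathsf c)$ nor $(\mathsf o,+)$. If the edge conjugates $\sigma$ by $t_i$, then $t_i$ carries the sites of $r$ to those of $r'$, and it reverses the order of the particles $j$ and $j+1$ only. Hence $z'=s_jzs_j$. Otherwise the type is BI and $\sigma(i)=-i-1$, and the edge keeps the particles in place and gives $z'=zs_j$. In both cases $z'=z\rtimes s_j$. The sites $i$ and $-i-1$ are not both occupied in $r'$, so $\Pi(r')=\Pi(\tilde r)$.

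*Two collisions.* The pattern is $(+,+)$, and there is no edge. The colliding pairs $j,j+1$ and $l,l+1$ satisfy $z(j)=l+1$ and $z(j+1)=l$. So $\partial_j\mathfrak P_z=\mathfrak P_{s_jzs_j}$. The involution $s_jzs_j$ sends $l\mapsto j$ and $l+1\mapsto j+1$, and therefore $\partial_l\partial_j\mathfrak P_z=0$.

Now let $i=0$. In type CII, site $1$ is an opener or a plus sign. For an opener there is an edge, there is no collision, and $z'=z$. For a plus sign there is no edge, and the colliding particles satisfy $z(j)=j+1$, so $\partial_j\mathfrak P_z=0$.

In type BI, let $j$ be the first particle on the sites $-1,0,1$. The six cases are listed below, with the last column computed from (S2).

| Sites $0,1$ | Occupied in $r$ | Occupied in $r'$ | Edge | $\partial\mathfrak P_z$ |
|---|---|---|---|---|
| $(-,\mathsf o)$ | $-1$ | $1$ | yes | $\mathfrak P_z$ |
| $(+,-)$ | $0$ | $1$ | yes | $\mathfrak P_z$ |
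| $(+,\mathsf o)$ | $-1,0$ | $0,1$ | yes | $\mathfrak P_{s_jzs_j}$ |
| $(-,+)$ | $-1,1$ | $0,1$ | yes | $\mathfrak P_{zs_j}$ |
| $(+,\mathsf c)$ | $0,1$ | $0,1$ | no | $0$ |
| $(+,+)$ | $-1,0,1$ | $-1,0,1$ | no | $0$ |

In the first four rows, $r'$ and the displayed involution are those of the target of the edge (E2). In these rows site $-1$ is empty in $r'$, so $\Pi(r')=\Pi(\tilde r)$.

In the fifth row, $z(j)=j<z(j+1)$. In the last row, $z$ reverses $j,j+1,j+2$. Applying $\partial_j$ and then $\partial_{j+1}$ gives the polynomial of an involution that fixes all three indices, and the final $\partial_j$ annihilates it. This proves both statements in every case. $\square$

**Theorem 4.3.** For every clan $\gamma$ of type AIII, BI or CII, the function $f_\gamma$ is a polynomial and
$$\mathsf DG_\gamma=\sum_{e:\gamma\to\gamma'}G_{\gamma'}.$$

*Proof.* Polynomiality follows from (W1), Lemma 4.1 and Proposition 4.2.

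By Lemma 2.1(a), we have $\mathsf DG_\gamma=\sum_j\Sigma(x_j^{-1}x^\lambda f_\gamma)$. By Proposition 4.2, the indices that lie in some $J_i$ contribute the desired sum.

Any other index $j$ belongs to a particle at site $n$, or at site $-1$ in type AIII. Such an index is last in its block and has $\lambda_j=0$. For a particle at $n$, the polynomial $f_\gamma$ does not involve $x_j$ by (S1). For a particle at $-1$ in type AIII, the same holds by (S4), because $\Pi(r)$ contains every factor $x_k+x_l$ with $k<l\le p$. These terms therefore vanish by Lemma 2.1(c). $\square$

*Proof of Theorem 1.2.* The proof of Proposition 4.2 shows that the degree of $x^\lambda f_\gamma$ drops by one along each edge. By Lemma 4.1, this degree equals the length $d$ of any path from $\gamma$. Iterating Theorem 4.3 gives $N(\gamma)=\mathsf D^dG_\gamma$, and the formula follows from (2.2). The noncrossing case follows from Lemma 4.1. $\square$

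### 4.3 Applications

Since Proposition 4.2 treats each label separately, it refines the count for noncrossing clans.

**Corollary 4.4.** Let $\gamma$ be noncrossing, and index the rows of $\lambda$ by the particles. The paths from $\gamma$ whose first edge has label $i$ are equinumerous with the standard fillings of $\lambda$ whose largest entry lies in a row $j\in J_i$.

*Proof.* Put $f_\gamma=1$ in (4.1). The term indexed by $j$ is the Schur function of the shape obtained by deleting the last box of row $j$, or zero if that row has no removable box. Now apply $\mathsf D^{|\lambda|-1}$. $\square$

Let $y$ be an involution in the group of signed permutations of $\{\pm1,\dots,\pm n\}$. An *involution word* for $y$ is a shortest sequence $(i_1,\dots,i_d)$ such that
$$y=(\cdots(1\rtimes t_{i_1})\rtimes\cdots)\rtimes t_{i_d}.$$
Equivalently, each step increases the Coxeter length. Let $\gamma(y)$ be the clan of type BI with $\sigma=-y$ and $\sigma(0)=0$, whose fixed points carry the signs $-,+,-,\dots,+,-$ from left to right.

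**Corollary 4.5.** The number of involution words for any signed involution $y$ is
$$\sum_\beta\big([x^\beta]f_{\gamma(y)}\big)F(\lambda+\beta),$$
where $\lambda$ is the sequence attached to $\gamma(y)$.

*Proof.* The element $-1$ is central, and multiplication by it reverses lengths. So the reversed involution words for $y$ are the length-increasing chains of operations $\rtimes\, t_i$ from $-y$ to $-1$.

In an alternating clan, adjacent fixed points have opposite signs. By (E1) and (E2), every length-increasing operation is therefore an edge, and its target is again alternating. Hence these chains are the paths from $\gamma(y)$, and Theorem 1.2 applies. $\square$

**Example 4.6.** Let $n=3$ and $y=(1,-3)(-1,3)$. Then $\sigma=(-3,-1)(-2,2)(1,3)$ has crossings, and site $0$ carries a minus sign. We find
$$r=(-1,2,3),\qquad z=321,\qquad \lambda=(2,0,0),\qquad \Pi=x_1.$$
Since $\hat{\mathfrak S}_{321}=x_1(x_1+x_2)$, we have $f_{\gamma(y)}=x_1+x_2$ and $G_{\gamma(y)}=s_{(3)}+s_{(2,1)}$. So $y$ has $1+2=3$ involution words. They are $(1,2,0)$, $(2,1,0)$ and $(1,0,2)$.

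**Example 4.7.** The three closed orbits for $(\mathrm{Sp}_6,\mathrm{Sp}_4\times\mathrm{Sp}_2)$ have shapes $(1^4)$, $(2,1,1)$ and $(2,2)$, giving $1+3+2=6$ maximal paths. Those for $(\mathrm{SO}_7,\mathrm S(\mathrm O_5\times\mathrm O_2))$ have shapes $(1^5)$, $(2,1^3)$ and $(2,2,1)$, giving $1+4+5=10$. Both totals agree with [MP2, Figure 2].
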